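\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\x}{\mathbf x}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Bethe ansatz and $q$-opers]{Bethe ansatz and $q$-opers for quantum toroidal $\gl_2$ modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectrum of the transfer matrices of the quantum toroidal $\gl_2$ algebra in the evaluation relaxed Verma modules of every slope. For generic parameters the joint spectrum is simple, and it is in bijection with a set of $q$-hypergeometric opers with apparent singularities. In slope zero such a correspondence was conjectured by Feigin, Jimbo and Mukhin. We also prove the Bethe ansatz formula for the eigenvalues, and its completeness, in generic tensor products of Fock modules and evaluation Verma modules.
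\end{abstract}
\maketitle

\section{Introduction}
The transfer matrices of a quantum toroidal algebra generate a commutative algebra, the Bethe algebra, which deforms the integrals of motion of conformal field theory. The basic problem is to find its spectrum in a given module. The usual tool, the Bethe ansatz, describes excitations over a highest weight vector, and it has no starting point when such a vector is absent.

With this problem in view, Jimbo and Mukhin \cite{JM} constructed combinatorial bases in a family of non-highest weight modules over the quantum toroidal $\gl_2$ algebra $\E$, the evaluation relaxed Verma modules of slope $m\in\Z$. They suggested continuing the Bethe ansatz analytically, and noted that no approach was available for $m\neq0,1$. Feigin, Jimbo and Mukhin \cite{FJM2} then conjectured that the spectrum in relaxed Verma modules is described by $q$-hypergeometric opers with apparent singularities.

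The closest known results concern highest weight modules.
\begin{itemize}
\item For quantum affine algebras, the eigenvalues are expressed through $q$-characters and Baxter polynomials, whose roots satisfy the Bethe equations \cite{FH}, \cite{FJMM4}. The case of quantum toroidal $\gl_1$ is treated in \cite{FJMM3}.
\item For quiver varieties, which cover tensor products of Fock modules, Bethe equations and Bethe vectors are obtained geometrically in \cite{AO}.
\item For $\E$, the transfer matrices are computed in \cite{FJM1}. Their Bethe ansatz in tensor products of Fock modules is stated there as a conjecture.
\end{itemize}

We prove the following.
\begin{itemize}
\item In tensor products of Fock modules and evaluation Verma modules, the joint eigenlines are in bijection with the admissible solutions of the Bethe equations, and the eigenvalues are explicit, see Theorem \ref{thm:hw}.
\item In each graded component of a relaxed Verma module, the joint eigenlines are in bijection with opers, and the eigenvalues are computed from the oper, see Theorem \ref{thm:main}. In particular, the number of opers of degree $d$ is the coefficient of $t^d$ in $\prod_{j\geq1}(1-t^j)^{-4}$.
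\item The same opers, with shifted twist parameters, give the spectrum for every slope, see Theorem \ref{thm:slant}.
\end{itemize}
The parameters of the algebra and of the modules are generic, and the twist parameters are formal variables. Special values are not treated. Our normalization of opers is given in full below and may differ from that of \cite{FJM2}.

\medskip

The proof does not assume any earlier form of the Bethe ansatz. It starts with two known ideas. We pass between two coproducts by diagonalizing a triangular operator, as in \cite{MO}, \cite{GTW}, \cite{H}; for toroidal algebras see also \cite{L}. This produces weight functions in the sense of \cite{TV}, \cite{EKP}, which give eigenvectors of the quantum Knizhnik--Zamolodchikov (qKZ) operators.

The main step goes from these operators to the transfer matrices. For each Bethe root we add an auxiliary Macmahon module with trivial highest $\ell$-weight. In the enlarged module, the Bethe vector and an explicit singular vector belong to one smooth family of eigenvalues. The eigenvalue can therefore be read off from the singular vector. A count of solutions then gives completeness, and the number of roots of one color can be continued to a complex parameter.

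\medskip

Section \ref{sec:alg} collects the facts about $\E$ which we use. Highest weight modules are treated in Section \ref{sec:BA}. Relaxed and slanted relaxed Verma modules are treated in Section \ref{sec:opers}.

\section{Quantum toroidal $\gl_2$ and its transfer matrices}\label{sec:alg}
Let $q,q_1\in\C^\times$ be algebraically independent over $\mathbb Q$. Put $q_2=q^2$, $q_3=(q_1q_2)^{-1}$ and $[a,b]_r=ab-rba$. The sign $\doteq$ means equality up to a non-zero constant.

\subsection{The two realizations}
The algebra $\E$ has parallel currents $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$ and perpendicular currents $E^\perp_i(z)$, $F^\perp_i(z)$, $K_i^{\pm,\perp}(z)$, where $i\in\Z/2\Z$. We use the relations and notation of \cite[Section 3]{JM}. Thus $C=K_0K_1$ and $K_1^\perp=(K_0^\perp)^{-1}=K_1$.

Our modules are graded by pairs $(n_0,n_1)$, where $F_i(z)$ raises $n_i$ by one. We call $n_0+n_1$ the number of boxes. The modes $F^\perp_{1,k},E^\perp_{0,k}$ have degree $(-k,1-k)$, the modes $E^\perp_{1,k},F^\perp_{0,k}$ have degree $(-k,-1-k)$, and $H^\perp_{i,k}$ has degree $(-k,-k)$.

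Let $\omega$ be the automorphism which fixes $C$ and $H^\perp_{i,k}$, sends $K_1$ to $CK_1$, multiplies $E_1^\perp(z),F_0^\perp(z)$ by $z$, and multiplies $F_1^\perp(z),E_0^\perp(z)$ by $z^{-1}$.

Miki's isomorphism \cite{M}, \cite{FJMM2} gives
\begin{equation}\label{miki}
\begin{gathered}
E_{1,0}=E^\perp_{1,0},\quad F_{1,0}=F^\perp_{1,0},\quad
E_{0,0}\doteq F^\perp_{1,1}K_0,\quad F_{0,0}\doteq K_0^{-1}E^\perp_{1,-1},\\
H_{1,1}\doteq[F^\perp_{0,0},F^\perp_{1,0}]_{q^2},\qquad
H_{0,1}\doteq[F^\perp_{1,1},F^\perp_{0,-1}]_{q^2}.
\end{gathered}
\end{equation}
Here powers of $C$ are absorbed into $E_0(z),F_0(z)$. The parallel currents of color $i$ generate a copy of $U_q\widehat{\sln}_2$ of level zero. Its Chevalley generators are $E^\perp_{j,0},F^\perp_{j,0}$ ($j=0,1$) for $i=1$, and their images under $\omega^{-1}$ for $i=0$.

All tensor products are taken with the perpendicular coproduct of \cite{FJM1}:
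\begin{equation}\label{cop}
\begin{aligned}
\Delta E_i^\perp(z)&=E_i^\perp(z)\otimes1+K_i^{-,\perp}(z)\otimes E_i^\perp(C_1z),\\
\Delta F_i^\perp(z)&=F_i^\perp(C_2z)\otimes K_i^{+,\perp}(z)+1\otimes F_i^\perp(z),
\end{aligned}
\end{equation}
where $C_1=C\otimes1$, $C_2=1\otimes C$, and $K_0,K_1$ are group-like.

\subsection{Combinatorial modules}\label{sec:mod}
A colored point is a non-zero number $x$ together with a color $c(x)\in\Z/2\Z$. For an $\ell$-weight $\Psi=(\Psi^0,\Psi^1)$ write $\Psi(x)=\Psi^{c(x)}(x)$. For two colored points set
$$
S(z,x)=\begin{cases}\dfrac{z-q_2x}{q_2z-x},&c(z)=c(x),\\[3mm]
\dfrac{(z-q_1x)(z-q_3x)}{(q_1z-x)(q_3z-x)},&c(z)\neq c(x).\end{cases}
$$
Then $S(z,x)S(x,z)=1$. A function evaluated at a collection of points means the product of its values.

The following highest $\ell$-weight modules are constructed in \cite{FJMM1}, \cite{JM}. Each has a basis of \emph{states}, which are finite collections of colored points called boxes. If $\Psi$ is the highest $\ell$-weight, then the state $\lambda$ has $\ell$-weight $\Psi(z)S(z,\lambda)$. The currents $F_i(z)$ and $E_i(z)$ add and remove a box $x$ of color $i$, with a coefficient proportional to $\delta(z/x)$.
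\begin{itemize}
\item The Macmahon module $M_i(w,\kappa)$ has $\Psi^i=(\kappa z-\kappa^{-1}w)/(z-w)$ and $\Psi^{1-i}=1$. Its states are plane partitions, with boxes $wq_1^{-j}q_2^{-k}q_3^{-m}$ of color $i+j+m$.
\item The Fock module $\F_i(w)$ has the same $\Psi$ with $\kappa=q$. Its states are the partitions in the plane $k=0$.
\item The evaluation Verma module $G(w_0,w_1)$ has
$$
\Psi^i(z)=k_i\,\frac{z-q_3^{-1}w_{1-i}}{z-w_i},\qquad k_0k_1=q_3,\qquad k_0/k_1=w_0/w_1.
$$
Its states are pairs of partitions in the plane $m=0$, with corner boxes $w_0$ and $w_1$ of colors $0$ and $1$.
\end{itemize}
We call $w,w_0,w_1$ the poles of these modules. A tensor product of such modules is called a \emph{product}. The highest $\ell$-weight of a product $V$ is denoted by $\Psi_V$.

In $M_i(w,\kappa)$ the coefficients of $F_j(z)$ do not depend on $\kappa$, and those of $E_j(z)$ are Laurent polynomials in $\kappa$. For the one-box state we have $E_{i,0}\Box\doteq(\kappa-\kappa^{-1})\emptyset$. So the module is defined for all $\kappa$. It is irreducible for generic $\kappa$. For $\kappa=1$ the non-empty states span a submodule with trivial quotient.

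\subsection{Transfer matrices}\label{sec:T}
We recall the construction of \cite[Sections 2, 3]{FJM1}. The universal $R$ matrix satisfies $\R\Delta=\Delta^{op}\R$ and $(1\otimes\Delta)\R=\R_{13}\R_{12}$. It has the form $\R=\bar\R q^{t_\infty}$, where $q^{t_\infty}$ involves only weights and degrees. The factor $\bar\R$ is a product of two elements. The first is the canonical element of the pairing between the algebras generated by the $E_i^\perp(z)$ and by the $F_i^\perp(z)$. The second is the exponential of a linear combination of the $H^\perp_{i,-r}\otimes H^\perp_{j,r}$, $r>0$.

For $\nu\in\Z/2\Z$, take the trace over the first factor:
\begin{equation}\label{T}
T_\nu(u)=\Tr_{\F_\nu(u)}\bigl(\rho_0^{n_0}\rho_1^{n_1}\bar\R\bigr).
\end{equation}
These are commuting power series in $u^{-1},\rho_0,\rho_1$ with constant term $1$. Their coefficients with respect to $u$ generate the Bethe algebra.

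We always work in one graded component. There the $K_i$ are scalars, and we put
$$
p_i=\rho_iK_i,\qquad p^\lambda=\prod_{x\in\lambda}p_{c(x)}.
$$
In this component $T_\nu(u)$ is a scalar multiple of $\Tr_{\F_\nu(u)}(p_0^{n_0}p_1^{n_1}\R)$, the transfer matrix of \cite{FJM1}. By the cyclic property of the trace, $T_\nu(u)$ commutes with
\begin{equation}\label{sigma}
\sigma:W\otimes V\to V\otimes W,\qquad \lambda\otimes\mu\mapsto (p^{\lambda})^{-1}\mu\otimes\lambda .
\end{equation}

Consider the series in $\rho_0^{\pm1},\rho_1^{\pm1}$ whose exponents satisfy $n_0+n_1\geq\varepsilon(n_0-n_1)^2-M$ for some $\varepsilon,M>0$. They form a domain, and the degrees of a Fock module satisfy such an inequality. Let $\FF$ be an algebraic closure of the field of fractions of this domain.

The coefficient of $u^{-N}$ in \eqref{T} is a combination of monomials of degree zero. Each is a product of $2N$ modes $F^\perp_{i,k}$ followed by modes $H^\perp_{j,r}$, $r>0$. Apply them to vectors with $n_0=d$ in a module with $n_0\geq0$. Only finitely many products of the $H^\perp_{j,r}$ act.

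By the quadratic relations, a product of $2N$ currents $F^\perp$, multiplied by a suitable polynomial, does not depend on the order of the currents. So its exponents in each variable are bounded below, and it has finitely many coefficients of the required total degree. Every product of modes acts as a fixed linear combination of these coefficients.

Hence, for fixed $d$, \emph{each coefficient of $T_\nu(u)$ acts as a single element of $\E\otimes\FF$, the same in all such modules}. We extend scalars to $\FF$ and allow the parameters of auxiliary modules to lie in $\FF$. Polynomial identities which hold for all complex values of the parameters remain true.

\section{Bethe ansatz in highest weight modules}\label{sec:BA}
\subsection{The result}
Let $V$ be a product with highest $\ell$-weight $\Psi$. Let $f_\nu(u)\in1+u^{-1}\C[[u^{-1}]]$ be the diagonal matrix element of $\bar\R$ at the highest vector of $\F_\nu(u)\otimes V$. Given $Q_0,Q_1\in1+z^{-1}\FF[[z^{-1}]]$, set
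\begin{align}
\mathfrak a^i(z)&=\rho_i\,\frac{\Psi^i(\infty)}{\Psi^i(z)}\,
\frac{Q_i(q_2z)\,Q_{1-i}(q_1z)\,Q_{1-i}(q_3z)}{Q_i(q_2^{-1}z)\,Q_{1-i}(q_1^{-1}z)\,Q_{1-i}(q_3^{-1}z)},\notag\\
\T_\nu(u;Q)&=f_\nu(u)\,\frac{Q_\nu(q_2^{-1}u)}{Q_\nu(u)}\sum_{\lambda}\ \prod_{x\in\lambda}\mathfrak a^{c(x)}(x).\label{eig}
\end{align}
The sum runs over the states of $\F_\nu(u)$, and everything is expanded in $u^{-1}$.

The pair $(\T_0,\T_1)$ determines $(Q_0,Q_1)$. Indeed, the $N$-th coefficients of $Q_0,Q_1$ first occur at order $u^{-N}$. There they enter linearly, with a matrix congruent to $q_2^N-1$ modulo $\rho_0,\rho_1$.

Fix a degree $(n_0,n_1)$ and let $n=n_0+n_1$. Let $\x=(x_1,\dots,x_n)$ be colored points, $n_i$ of them of color $i$. Put $Q_i^\x(z)=\prod_{c(x_a)=i}(1-x_a/z)$. The Bethe equations are $\mathfrak a^{c(x_a)}(x_a)=-1$ with $Q=Q^\x$, that is,
\begin{equation}\label{BAE}
\Psi(x_a)\prod_{b\neq a}S(x_a,x_b)=p_{c(x_a)},\qquad a=1,\dots,n.
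\end{equation}
We call $\x$ \emph{admissible} if points of the same color are distinct, and no numerator or denominator in \eqref{BAE} vanishes when $\Psi$ is written as the product over the tensor factors. Solutions are counted up to permutations of points of the same color.

\begin{thm}\label{thm:hw}
Let $V$ be a product of Fock modules and evaluation Verma modules with generic poles. The number of admissible solutions of \eqref{BAE} over $\FF$ equals the dimension of the component of $V$ of degree $(n_0,n_1)$. This component has a basis $\{v_\x\}$ labeled by the solutions, such that
$$
T_\nu(u)v_\x=\T_\nu(u;Q^\x)\,v_\x,\qquad \nu=0,1.
$$
In particular, the joint spectrum is simple.
\end{thm}
The proof occupies the rest of this section.

\subsection{Tensor products}
Note that the eigenvalues of $H_{0,1},H_{1,1}$ on a state determine the sum of its boxes of each color. For generic poles, these sums determine the state.

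\begin{lem}\label{lem:tri}
Let $V\otimes W$ be a product with generic poles and arbitrary parameters $\kappa$. It has a basis of $\ell$-weight vectors
$$
[\mu,\lambda]=\mu\otimes\lambda+(\text{terms with fewer boxes in }W),
$$
where $\mu,\lambda$ run over the $\ell$-weight bases of $V,W$. In this basis the currents $K_i(z)$, $E_i(z)$, $F_i(z)$ act, respectively, by
\begin{equation}\label{dr}
\begin{gathered}
K_i(z)\otimes K_i(z),\qquad E_i(z)\otimes1+K_i(z)\otimes E_i(z),\\
F_i(z)\otimes K_i(z)+1\otimes F_i(z).
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
We use induction on the number of factors. Say that an operator has height $h$ if it changes the number of boxes in $W$ by $h$. By \eqref{miki} and \eqref{cop},
\begin{equation}\label{lead}
\begin{aligned}
\Delta E_{i,0}&=E_{i,0}\otimes1+(\text{height}<0),\\
\Delta F_{i,0}&=1\otimes F_{i,0}+(\text{height}\leq0).
\end{aligned}
\end{equation}
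Write $H_{i,1}\doteq[a,b]_{q^2}$ as in \eqref{miki}. Then $a$ removes a box of color $i$, and $b$ adds one. Modulo terms of height at most $-2$,
$$
\Delta a=a\otimes K_i^{-1}+1\otimes a,\qquad \Delta b=1\otimes b+b\otimes K_i .
$$
The term of height $1$ in $[\Delta a,\Delta b]_{q^2}$ is $a\otimes[K_i^{-1},b]_{q^2}=0$. Therefore
$$
\Delta H_{i,1}=H_{i,1}\otimes1+1\otimes H_{i,1}+(\text{height}<0).
$$
These two operators have simple joint spectrum. Define $[\mu,\lambda]$ as their eigenvectors. The differences of the eigenvalues do not depend on the parameters $\kappa$. So the vectors $[\mu,\lambda]$ are regular in $\kappa$, and it is enough to prove \eqref{dr} for generic $\kappa$.

On vectors whose boxes all have color $i$, the coproduct \eqref{cop} of the Chevalley generators of the $i$-th copy of $U_q\widehat{\sln}_2$ reduces to the Drinfeld--Jimbo coproduct. For the latter, highest $\ell$-weights multiply \cite{CP}. Thus $\emptyset\otimes\emptyset$ has $\ell$-weight $\Psi_V\Psi_W$.

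Formulas \eqref{dr} are the parallel Drinfeld coproduct. For generic parameters they define a module \cite{FJMM1} with the same highest $\ell$-weight and the same character. It is irreducible, since its states have distinct $\ell$-weights and are connected by non-zero matrix elements. Hence it is isomorphic to $V\otimes W$.

The isomorphism sends $\mu\otimes\lambda$ to $c_{\mu,\lambda}[\mu,\lambda]$. Compare the terms of top height in \eqref{lead}. The second line shows that $c_{\mu,\lambda}$ is unchanged when a box is added to $\lambda$. The first line shows that it is unchanged when a box is removed from $\mu$. So $c_{\mu,\lambda}$ is constant.
\end{proof}

The bracket is associative. By \eqref{dr}, the map
\begin{equation}\label{Rcheck}
\check R:V\otimes W\to W\otimes V,\qquad
[\mu,\lambda]\mapsto\frac{\Psi_V(\lambda)}{\Psi_W(\mu)}\,S(\lambda,\mu)\,[\lambda,\mu],
\end{equation}
is an isomorphism whenever its coefficients are finite and non-zero. This includes the case when some $\kappa$ equal $1$. Define the qKZ operator on $V\otimes W$ by
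$$
\K_{V,W}=\sigma\check R .
$$
It commutes with $T_\nu(u)$, and it is a polynomial in $p_0^{-1},p_1^{-1}$.

\begin{lem}\label{lem:K}
Let the poles be generic.
\begin{enumerate}
\item At $p_0^{-1}=p_1^{-1}=0$, the non-zero eigenvalues of $\K_{V,W}$, with multiplicities, are the numbers $\Psi_W(\mu)^{-1}$, where $\mu$ runs over the states of $V$ of the given degree.
\item Let $W$ be a product of Macmahon modules with all $\kappa=1$. Then a non-zero vector fixed by $\K_{V,W}$ has non-zero image under the quotient map $V\otimes W\to V$.
\item Suppose that a state $\chi$ of a product $V$, with boxes $\x$, spans the part of a submodule with the least number of boxes. Then $T_\nu(u)\chi=\T_\nu(u;Q^\x)\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
At $p_i^{-1}=0$ the image of $\sigma$ is $V\otimes\emptyset$, and $\sigma[\emptyset,\mu]=\mu\otimes\emptyset=[\mu,\emptyset]$. This gives (1).

In (2), the operator $\K_{V,W}$ preserves the kernel of the quotient map and vanishes on it at $p_i^{-1}=0$. Since $p_0,p_1$ are independent variables, it has no eigenvalue $1$ on this kernel.

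In (3), the action of $\R$ on $\F_\nu(u)\otimes V$ followed by the flip is a scalar multiple of $\check R$. For generic $\kappa$ this holds by irreducibility, and for other $\kappa$ by continuity. The assumption gives $\lambda\otimes\chi=[\lambda,\chi]$. The terms of $[\chi,\lambda]$ other than $\chi\otimes\lambda$ have fewer boxes in $\F_\nu(u)$ and do not contribute to the trace. So, up to that scalar, the eigenvalue is
$$
\Psi_{\F_\nu(u)}(\x)\sum_\lambda\frac{p^\lambda}{\Psi_V(\lambda)S(\lambda,\x)} .
$$
The first factor is $q^{-n_\nu}Q^\x_\nu(q_2^{-1}u)/Q^\x_\nu(u)$. Normalizing the constant term to $1$, we obtain \eqref{eig}.
\end{proof}

\subsection{Bethe vectors}
Let $x_1,\dots,x_n$ be generic colored points. Set $g(a,b)=S(x_a,x_b)$ for $b<a$, and $g(a,b)=1$ for $b>a$. Then $g(a,b)/g(b,a)=S(x_a,x_b)$.

For $I\subset\{1,\dots,n\}$ let $X_I=\bigotimes_{a\in I}\F_{c(x_a)}(x_a)$. Let $X$ be any generic product which contains these factors, in any order. Let $e_I\in X$ be the $\ell$-weight vector whose boxes are exactly the $x_a$, $a\in I$. By \eqref{dr}, there is a unique normalization such that $e_\emptyset=\emptyset$ and
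\begin{equation}\label{e}
E_i(z)e_I=\sum_{a\in I,\ c(x_a)=i}\delta(z/x_a)\,g(a,I\setminus a)\,e_{I\setminus a}.
\end{equation}
It is preserved by the isomorphisms \eqref{Rcheck} which reorder the factors.

For a product $V$, define $B_V(\x_I)\in V$ as the coefficient of $\emptyset\in X_I$ in $[\emptyset,e_I]\in V\otimes X_I$. It is a rational function of $\x_I$ and of the poles, and a Laurent polynomial in the parameters $\kappa$.

\begin{lem}\label{lem:B}
We have $\check RB_{V\otimes W}(\x)=B_{W\otimes V}(\x)$ and
\begin{equation}\label{wf}
B_{V\otimes W}(\x_I)=\sum_{J\sqcup L=I}\Psi_W(\x_J)\,g(J,L)\,B_V(\x_J)\otimes B_W(\x_L).
\end{equation}
For a single point $x$ of color $i\in\{0,1\}$,
\begin{equation}\label{one}
B_{M_i(w,\kappa)}(x)\doteq\frac{x^iw^{1-i}}{x-w}\,\Box .
\end{equation}
\end{lem}
\begin{proof}
The first statement holds because $\check R\otimes1$ maps $[\emptyset,e_I]$ to $[\emptyset,e_I]$. For the other two we may assume that the $\kappa$ are generic. We claim that in $V\otimes X$
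\begin{equation}\label{claim}
[\emptyset,e_I]=\sum_{J\sqcup L=I}g(J,L)\,B_V(\x_J)\otimes e_L .
\end{equation}
Reorder the factors as $X=X'\otimes Z$. By associativity,
\begin{equation}\label{last}
[\emptyset,[\xi,\zeta]]=[\emptyset,\xi]\otimes\zeta+(\text{terms with fewer boxes in }Z).
\end{equation}
Taking for $Z$ each single factor of $X$ in turn, we see that only the vectors $e_L$ with $L\subset I$ occur in \eqref{claim}.

To find the coefficient of $e_L$, take $X'=X_J$ and write $e_L=[\emptyset,\zeta]$. Removing the boxes of $J$ one at a time and comparing \eqref{dr} with \eqref{e}, we get $e_I=g(J,L)[e_J,\zeta]$. Now \eqref{last} gives \eqref{claim}.

In $X=W\otimes X_I$ the vectors normalized by \eqref{e} are $\Psi_W(\x_L)^{-1}[\emptyset,e_L]$. Substitute them in \eqref{claim} and take the coefficient of $\emptyset\in X_I$. The result is \eqref{wf}.

On vectors with one box, $\Delta E_{i,0}=E_{i,0}\otimes1+K_i^{1-2i}\otimes E_{i,0}$. Apply this to $[\emptyset,e_{\{1\}}]$ with $V=M_i(w,\kappa)$. By \eqref{dr},
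$$
E_{i,0}B_V(x)=\bigl(\Psi_V(x)-\kappa^{1-2i}\bigr)\emptyset=(\kappa-\kappa^{-1})\frac{x^iw^{1-i}}{x-w}\,\emptyset .
$$
This proves \eqref{one}.
\end{proof}

Suppose that $\x$ solves \eqref{BAE} for $V\otimes W$. The product of the equations with $a\in L$ reads
$$
\Psi_V(\x_L)\,g(L,J)=p^{\x_L}\,\Psi_W(\x_L)^{-1}g(J,L).
$$
Together with Lemma \ref{lem:B}, this gives
\begin{equation}\label{onshell}
\K_{V,W}B_{V\otimes W}(\x)=\Psi_W(\x)^{-1}B_{V\otimes W}(\x)
\end{equation}
whenever all the terms are defined.

\subsection{The eigenvalue of a solution}
For a given solution $\x$, we do not know that $B_V(\x)$ is finite and non-zero. The next proposition avoids this question. Theorem \ref{thm:hw} needs only the case of trivial $W$; the general case is used in Section \ref{sec:opers}.

Call a product of Macmahon modules \emph{neutral} if, for each color, the product of the parameters $\kappa$ of that color is $1$. Tensoring with a neutral product does not change $p_0,p_1$.

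\begin{prop}\label{prop:key}
Let $V$ be as in Theorem \ref{thm:hw}. Let $W$ be a neutral product with generic poles, whose parameters $\kappa$ lie in a suitable Zariski neighborhood of $(1,\dots,1)$. Let $\x^0$ be any admissible solution of \eqref{BAE} for $V\otimes W$. Then there is a non-zero $v\in V\otimes W$ of degree $(n_0,n_1)$ such that
$$
T_\nu(u)v=\T_\nu(u;Q^{\x^0})\,v,\qquad \K_{V,W}\,v=\Psi_W(\x^0)^{-1}v .
$$
\end{prop}
\begin{proof}
Consider the module
$$
Y=V\otimes W\otimes M\otimes Z,\qquad M=\bigotimes_{a=1}^nM_{c(x_a^0)}(w_a,\kappa_a),
$$
where $Z$ is a product of four Macmahon modules, two of each color. Let $\K_1,\K_2,\K_3$ be the qKZ operators for the cuts after $V$, after $W$ and after $M$. Below we apply Lemma \ref{lem:K} to $\K_2$ and $\K_3$. The regularity of the $\K_j$ and the conclusions drawn from that lemma are open conditions on the parameters $\kappa$ of $W$. They hold at $(1,\dots,1)$ and do not involve $\x^0$. They define the neighborhood in the statement.

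\smallskip
\emph{A smooth variety of solutions.}
Let $\x$ and the parameters of $M\otimes Z$ vary. Impose the neutrality of $M\otimes Z$ and the equations \eqref{BAE} for $Y$, written in the form
\begin{equation}\label{var}
(\kappa_ax_a-\kappa_a^{-1}w_a)\,U_a=p_{c(x_a)}(x_a-w_a),
\end{equation}
where $U_a$ collects all the other factors. Let $o$ be a point at which $\x=\x^0$, $w_a=x_a^0$, all parameters $\kappa$ of $M\otimes Z$ equal $1$, and the poles of $Z$ are generic.

By admissibility, the $U_a$ are regular and non-zero at $o$. The derivative of \eqref{var} at $o$ with respect to $\kappa_a$ is $2x_a^0U_a$, and the derivatives with respect to the other $\kappa$ vanish. The two neutrality conditions can be solved for two of the parameters $\kappa$ of $Z$. Hence the variety is smooth at $o$. The points $\x$, the poles of $M\otimes Z$ and the two remaining parameters $\kappa$ are local coordinates.

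Let $\B$ be a smooth irreducible neighborhood of $o$. It contains two irreducible subvarieties through $o$:
\begin{align*}
\B'&=\{x_a=w_a,\ \kappa_a=1,\ a=1,\dots,n\},\\
\B''&=\{\x=\x^0,\ \text{all $\kappa$ of $M\otimes Z$ equal }1\}.
\end{align*}

\smallskip
\emph{The generic point of $\B$.}
Here $\x$ and the poles are generic, so $B_Y(\x)$ is defined. We check that it is non-zero. Let
$$
\chi=\emptyset\otimes\emptyset\otimes(\Box\otimes\dots\otimes\Box)\otimes\emptyset\in Y.
$$
By \eqref{wf} and \eqref{one}, the coefficient of $\chi$ in $B_Y(\x)$ has the form
$$
\sum_\pi h_\pi\prod_a(x_{\pi(a)}-w_a)^{-1},
$$
where $\pi$ runs over the permutations preserving colors. The $h_\pi$ are regular and non-zero at $o$, because \eqref{var} identifies the factor $(\kappa_ax_a-\kappa_a^{-1}w_a)/(x_a-w_a)$ with $p_{c(x_a)}/U_a$. After multiplication by $\prod_a(x_a-w_a)$, only the term $\pi=1$ survives at $o$. So $B_Y(\x)\neq0$. By \eqref{onshell}, it is an eigenvector of $\K_1,\K_2,\K_3$. Its eigenvalue for $\K_3$ is $\Psi_Z(\x)^{-1}$.

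\smallskip
\emph{The generic point of $\B'$.}
Here $\chi$ spans the part of a submodule with the least number of boxes. The same is true after $Z$ is moved to the first place. So \eqref{Rcheck} gives $\K_3\chi=\Psi_Z(\x)^{-1}\chi$. Since $Z$ is generic among neutral products, the numbers $\Psi_Z(\mu)$ for different states $\mu$ of $V\otimes W\otimes M$ are distinct. By Lemma \ref{lem:K}(1), the eigenvalue of $\chi$ is simple at $p_i^{-1}=0$, and therefore it is simple.

It follows that $\Psi_Z(\x)^{-1}$ is a simple eigenvalue of $\K_3$ at the generic point of $\B$ as well. Hence $B_Y(\x)$ is an eigenvector of every coefficient $t$ of the transfer matrices. Its eigenvalue $\theta_t$ is a rational function on $\B$. The matrix of $t$ in the tensor basis is regular on all of $\B$, so $\theta_t$ is integral over the regular functions. As $\B$ is smooth, $\theta_t$ is regular.

The existence of a common eigenvector with prescribed eigenvalues is a closed condition. So it persists at every point where the operators and eigenvalues in question are regular. At the generic point of $\B'$, the common eigenvector of $\K_3$ and all $t$ must be $\chi$. By Lemma \ref{lem:K}(3), the $\theta_t$ are given on $\B'$ by \eqref{eig}. In particular, the values $\theta_t(o)$ are the coefficients of $\T_\nu(u;Q^{\x^0})$.

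\smallskip
\emph{The generic point of $\B''$.}
Here we obtain a common eigenvector of all $t$, $\K_1$ and $\K_2$, with eigenvalues $\theta_t$, $\Psi_W(\x^0)^{-1}$ and $1$. By Lemma \ref{lem:K}(2), its image $v$ in $V\otimes W$ is non-zero. The quotient map commutes with $t$ and intertwines $\K_1$ with $\K_{V,W}$.

Thus the generic values of $\theta_t$ on $\B''$ lie in the spectrum of $t$ in $V\otimes W$, which is a fixed finite set. Therefore $\theta_t$ is constant on $\B''$ and equals $\theta_t(o)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:hw}}
It remains to construct enough solutions.

\begin{lem}\label{lem:exist}
For each state $\mu$ of $V$ there is an admissible solution of \eqref{BAE} in $\C[[p_0^{-1},p_1^{-1}]]$ whose constant terms are the boxes of $\mu$. No root is constant. Neither is the ratio of the roots attached to two distinct comparable boxes of one partition.
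\end{lem}
\begin{proof}
The state is a union of Young diagrams. We label the boxes of each diagram by $\beta\in\Z_{\geq0}^2$, with the componentwise order and basis vectors $\epsilon_1,\epsilon_2$. Let $x^0_\beta$ be the position of the box, and put $p_\beta=p_{c(x_\beta^0)}$. Substitute
$$
x_\beta=x^0_\beta\exp\Bigl(\sum_{\gamma\leq\beta}m_\gamma\Bigr),\qquad
m_\gamma=u_\gamma\prod_{\beta\geq\gamma}p_\beta^{-1},
$$
where sums and products run over the same diagram, and the $u_\gamma$ are unknown units. If $\gamma<\beta$, then $m_\gamma/m_\beta$ is a series without constant term. So for $\alpha<\beta$, both $x_\beta/x_\alpha-x_\beta^0/x_\alpha^0$ and $x_\beta-x^0_\beta$ are unit multiples of $m_\beta$.

The factor $S(x_\beta,x_\gamma)$ is a unit except in six cases. Its numerator is small for $\gamma=\beta+\epsilon_1$, $\beta+\epsilon_2$, $\beta-\epsilon_1-\epsilon_2$. Its denominator is small for $\gamma=\beta-\epsilon_1$, $\beta-\epsilon_2$, $\beta+\epsilon_1+\epsilon_2$. The factor $\Psi(x_\beta)$ is a unit except at the corner, where its denominator is small. In every case $m_\beta$ occurs with total exponent $-1$. Hence the equation for $\beta$ is
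$$
(\text{unit})\cdot\frac{m_{\beta+\epsilon_1}m_{\beta+\epsilon_2}}{m_\beta\,m_{\beta+\epsilon_1+\epsilon_2}}=p_\beta,
$$
where factors with labels outside the diagram are omitted.

The powers of $p_0,p_1$ cancel by inclusion and exclusion. At $p_i^{-1}=0$ we are left with
$$
u_\beta=c_\beta\,u_{\beta+\epsilon_1}u_{\beta+\epsilon_2}/u_{\beta+\epsilon_1+\epsilon_2},\qquad c_\beta\in\C^\times .
$$
This triangular system has a non-degenerate solution, which lifts by the implicit function theorem. The remaining statements follow from the first paragraph.
\end{proof}

These solutions are distinct. They are isolated, hence algebraic over $\C(p_0,p_1)$, and so they can be embedded in $\FF$. Thus the number of admissible solutions is at least the dimension of the component.

By Proposition \ref{prop:key}, each admissible solution gives a joint eigenvector with eigenvalues \eqref{eig}. Different solutions give different eigenvalues. So their number is at most the dimension, and the eigenvectors form a basis. Theorem \ref{thm:hw} is proved.

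\section{Relaxed Verma modules and opers}\label{sec:opers}
\subsection{Evaluation relaxed Verma modules}
Let $V=G(w_0,w_1)$ with generic $w_0,w_1$. The first column of the second partition consists of the boxes $w_1q_2^{-k}$, $0\leq k<h$, all of color $1$. We call it the tower.

Consider the component of degree $(d,l)$. Every column of color $1$ other than the tower follows a column of color $0$, so $h\geq l-d$. If $l\geq2d$, the tower therefore puts no restriction on the other columns. These form two arbitrary partitions with corners of color $0$. A row of length $2j-1$ or $2j$ in such a partition has $j$ boxes of color $0$. So the dimension of the component is the number $N_d$ defined by
$$
\sum_{d\geq0}N_dt^d=\prod_{j\geq1}(1-t^j)^{-4}=1+4t+14t^2+40t^3+\cdots .
$$

For large $l$ the products over the tower telescope, and the matrix coefficients of the generators become rational functions of $\Lambda=q_2^l$. Giving $\Lambda$ a generic complex value produces the evaluation relaxed Verma module, denoted by $G_1^{\mu,\nu}$ in \cite[Section 4.5]{JM}. We write $G_d(\Lambda)$ for the continuation of the component of degree $(d,l)$. Every graded component of a relaxed Verma module has this form.

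\subsection{Opers}
Let $\tau f(z)=f(q_2z)$. For non-zero $s_1,\dots,s_d$ put
\begin{gather*}
Q_0(z)=\prod_{j=1}^d(1-s_j/z),\qquad P(z)=Q_0(q_1z)Q_0(q_3z),\\
A_+(z)=\rho_1\Bigl(1-\frac{w_1}{z}\Bigr)P(z),\qquad
A_-(z)=\Bigl(1-\frac{w_0}{q_3z}\Bigr)P(q_2z).
\end{gather*}
Let $\zeta$ run over the $2d$ zeros $s_j/q_1$, $s_j/q_3$ of $P$. An \emph{oper} of degree $d$ and exponent $\Lambda$ is a difference operator
$$
\D=A_+(z)\,\tau-A_0(z)+A_-(z)\,\tau^{-1},\qquad A_0\in\FF[z^{-1}],
$$
with the following properties.
\begin{itemize}
\item[(O1)] The $4d$ points $\zeta$, $\zeta/q_2$ are distinct, and $A_-(\zeta)A_+(\zeta/q_2)\neq0$.
\item[(O2)] $A_0(\infty)=1+\rho_1$, and $\Lambda^{-1}A_+-A_0+\Lambda A_-$ has degree at most $2d$ in $z^{-1}$.
\item[(O3)] $A_0(\zeta)A_0(\zeta/q_2)=A_-(\zeta)A_+(\zeta/q_2)$ for all $\zeta$.
\item[(O4)] Put $r(\zeta)=A_-(\zeta)/A_0(\zeta)$. Then for $j=1,\dots,d$,
$$
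\frac{s_j-q_3^{-1}w_1}{s_j-w_0}\,\frac{Q_0(q_2^{-1}s_j)}{Q_0(q_2s_j)}\,r(s_j/q_1)\,r(s_j/q_3)=-\rho_0 .
$$
\end{itemize}

For $d=0$, the operator $\D$ is the $q$-hypergeometric operator. Condition (O2) fixes the exponents at $\infty$ and $0$. The equation $\D f=0$ at $z=\zeta$ and at $z=\zeta/q_2$ gives two linear relations between $f(\zeta)$ and $f(\zeta/q_2)$. Condition (O3) says that both of them are $f(\zeta)=r(\zeta)f(\zeta/q_2)$, so that the singularity is apparent. Altogether, (O3) and (O4) are $3d$ algebraic equations for $3d$ unknowns, namely the $s_j$ and the $2d$ free coefficients of $A_0$.

There is a unique series $Q_1\in1+z^{-1}\FF[[z^{-1}]]$ with $\D Q_1=0$, since its $k$-th coefficient enters the recursion with the factor $(q_2^k-1)(1-\rho_1q_2^{-k})$. Set $Q^\D=(Q_0,Q_1)$. This pair determines $\D$. Below, $\T_\nu$ is formed with the functions $\Psi$ and $f_\nu$ of $V$.

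\begin{thm}\label{thm:main}
For generic $\Lambda$ there are exactly $N_d$ opers of degree $d$ and exponent $\Lambda$. The space $G_d(\Lambda)$ has a basis $\{v_\D\}$ labeled by these opers, such that
$$
T_\nu(u)v_\D=\T_\nu(u;Q^\D)\,v_\D,\qquad\nu=0,1.
$$
In particular, the Bethe algebra has simple spectrum, and its joint eigenlines are in bijection with opers.
\end{thm}

\subsection{The proof of Theorem \ref{thm:main}}
We first treat $\Lambda=q_2^l$, where $l\geq2d$ is an integer, and the component of $V$ of degree $(d,l)$.

Take an admissible collection whose points of color $0$ are the $s_j$. The Bethe equations of color $1$ say that the polynomial $Q_1$ divides $(A_+\tau+A_-\tau^{-1})Q_1$. Let $A_0$ be the quotient. Comparing the extreme coefficients gives (O2). By admissibility, $Q_1(\zeta)$ and $Q_1(\zeta/q_2)$ are non-zero. This gives (O3) and
$$
r(\zeta)=Q_1(\zeta)/Q_1(\zeta/q_2)
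$$
whenever (O1) holds. The Bethe equations of color $0$ then become (O4).

Condition (O1) can fail only if
$$
s_j/s_k\in\{1,\,q_2,\,q_1^2,\,q_1^2q_2,\,q_1^2q_2^2\}\ \ (j\neq k),
$$
or if $s_j\in\{w_0,\,q_1^2q_2w_0,\,w_1/q_1,\,w_1/q_3\}$. Boxes whose ratio is in the first list are comparable. So both cases are excluded for the solutions of Lemma \ref{lem:exist}. We obtain $N_d$ different opers.

An oper need not come from an admissible solution a priori, so the opposite bound requires an argument.

\begin{lem}\label{lem:upper}
Let $\Lambda=q_2^l$, $l\geq2d$. For every oper $\D$, the pair $\T_\nu(u;Q^\D)$ is a joint eigenvalue in the component of $V$ of degree $(d,l)$.
\end{lem}
\begin{proof}
Let $\mathcal O$ be the scheme of pairs $(s,A_0)$ which satisfy (O1)--(O3). For fixed $s$, condition (O3) consists of $2d$ quadrics in $2d$ unknowns. A common zero of their leading forms is a polynomial $b_1z^{-1}+\dots+b_{2d}z^{-2d}$ which vanishes at $\zeta$ or at $\zeta/q_2$ for each $\zeta$. By (O1) it has $2d$ distinct non-zero roots, so it is zero. Therefore $\mathcal O$ is finite and flat of degree $2^{2d}$ over the set of $s$ satisfying (O1).

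Let $s$ be generic, and consider the Bethe equations of color $1$ alone. They are the equations \eqref{BAE} for a function proportional to $\Psi^1(z)P(q_2z)/P(z)$, which has simple poles at $w_1$ and at the points $\zeta$. Choose any subset of the points $\zeta$ and put one box at each of them. Put the rest of the $l$ boxes in a tower at $w_1$. The proof of Lemma \ref{lem:exist} applies to these diagrams and gives $2^{2d}$ admissible solutions.

Their operators $\D$ are distinct, so they fill the fiber of $\mathcal O$. By flatness, on a dense open subset of $\mathcal O$ the series $Q_1$ is a polynomial of degree $l$, and its roots together with the $s_j$ form an admissible collection.

Choose a curve in $\mathcal O$ through $\D$ whose generic point lies in this subset. Along the curve, (O4) holds up to factors which equal $1$ at $\D$. We absorb these factors into a neutral product $W$ of $d+1$ Macmahon modules of color $0$ with generic poles $w'_k$.

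At $\kappa=(1,\dots,1)$, the Jacobian of the functions $\prod_k\kappa_k$ and $\Psi^0_W(s_j)$ with respect to the $\kappa_k$ has the rows
$$
(1,\dots,1),\qquad \Bigl(\frac{2s_j}{s_j-w'_k}-1\Bigr)_{k},\quad j=1,\dots,d .
$$
It is non-singular by the Cauchy determinant formula. So, after passing to a cover of the curve, we can choose the $\kappa_k$ equal to $1$ at $\D$ in such a way that the generic point of the curve is an admissible solution for $V\otimes W$.

Apply Proposition \ref{prop:key} and pass to the limit at $\D$. The coefficients of $Q_0,Q_1$ are regular on $\mathcal O$. We obtain a non-zero vector in $V\otimes W$, with all $\kappa_k=1$, which is fixed by $\K_{V,W}$ and has eigenvalues $\T_\nu(u;Q^\D)$. By Lemma \ref{lem:K}(2), its image in $V$ is non-zero.
\end{proof}

Different opers give different eigenvalues. Hence for $\Lambda=q_2^l$, $l\geq2d$, there are exactly $N_d$ opers, and they give the whole spectrum.

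Now let $\Lambda$ vary. The opers form an algebraic variety over the $\Lambda$-line, and infinitely many of its fibers have exactly $N_d$ points. So outside a finite set of values of $\Lambda$ it is an unramified cover of degree $N_d$.

Let $t$ be any finite linear combination of the coefficients of $T_0(u),T_1(u)$. Let $\theta_t(\D)$ be the same combination of the coefficients of $\T_\nu(u;Q^\D)$. By Section \ref{sec:T}, $t$ acts as an element of $\E\otimes\FF$ which does not depend on $l$ or $\Lambda$. Hence both sides of
$$
\det\bigl(X-t|_{G_d(\Lambda)}\bigr)=\prod_\D\bigl(X-\theta_t(\D)\bigr)
$$
are rational in $\Lambda$. They agree at $\Lambda=q_2^l$ for all large $l$, so they agree identically. Since $t$ is arbitrary, the joint eigenvalues in $G_d(\Lambda)$ are the $N_d$ distinct pairs $\T_\nu(u;Q^\D)$. Theorem \ref{thm:main} is proved.

\subsection{Evaluation slanted relaxed Verma modules}
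The slanted relaxed Verma module of slope $m$ is the relaxed Verma module in which $g\in\E$ acts as $\omega^m(g)$, see \cite{JM}. Its graded components are the same spaces $G_d(\Lambda)$. Put
$$
\rho_0'=\rho_0(\rho_0\rho_1)^{m},\qquad \rho_1'=\rho_1(\rho_0\rho_1)^{-m}.
$$
The substitution $\rho_i\mapsto\rho_i'$ preserves the ring of series of Section \ref{sec:T}, so it extends to an automorphism of $\FF$. Let $\T'_\nu$ denote \eqref{eig} with $\rho_i$ replaced by $\rho_i'$.

\begin{thm}\label{thm:slant}
Let $m\in\Z$ and let $\Lambda$ be generic. In the component $G_d(\Lambda)$ of the slanted relaxed Verma module of slope $m$, the Bethe algebra has simple spectrum. Its joint eigenlines are in bijection with the opers $\D$ of degree $d$ and exponent $\Lambda$ for the parameters $\rho_0',\rho_1'$. The eigenvalue of $T_\nu(u)$ is $\T'_{\nu+m}(u;Q^\D)$ times a monomial in $\rho_0,\rho_1$ which depends only on $\nu$ and $m$.
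\end{thm}
\begin{proof}
The automorphism $\omega$ preserves the pairing and fixes the $H^\perp_{i,r}$. So $(1\otimes\omega^m)\bar\R=(\omega^{-m}\otimes1)\bar\R$, and the twist can be moved to the Fock module in \eqref{T}.

In the vertex operator realization of $\F_\nu(u)$, recalled in \cite[Section 2.3]{FJM1}, we have $C=q$ and $K_1=q^H$, where $H$ runs over $\nu+2\Z$. The currents $E_1^\perp(z),F_0^\perp(z)$ depend on $H$ through the factor $z^H$, and $F_1^\perp(z),E_0^\perp(z)$ through $z^{-H}$. Twisting by $\omega^{-m}$ replaces $H$ by $H-m$. So the twisted module is $\F_{\nu+m}(u)$.

By \eqref{miki}, the operators which add boxes of colors $0$ and $1$ in the twisted module have the degrees of $E^\perp_{1,-1-m}$ and $F^\perp_{1,m}$. These degrees are $(1+m,m)$ and $(-m,1-m)$. Hence, up to a constant monomial, the weight $\rho_0^{n_0}\rho_1^{n_1}$ becomes the weight for $\F_{\nu+m}(u)$ with the parameters $\rho_0',\rho_1'$.

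Thus $T_\nu(u)$ in slope $m$ is this monomial times $T_{\nu+m}(u)$ in slope zero with the parameters $\rho_i'$. It remains to apply the automorphism of $\FF$ to Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{FJMM4}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. \textbf{17} (2017).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Commun. Math. Phys. \textbf{142} (1991).

\bibitem[EKP]{EKP} B. Enriquez, S. Khoroshkin and S. Pakuliak, \emph{Weight functions and Drinfeld currents}, Commun. Math. Phys. \textbf{276} (2007).

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015).

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo and E. Mukhin, \emph{Integrals of motion from quantum toroidal algebras}, J. Phys. A \textbf{50} (2017), arXiv:1705.07984.

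\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo and E. Mukhin, \emph{Remarks on $q$-difference opers arising from quantum toroidal algebras}, arXiv:2406.07265.

\bibitem[FJMM1]{FJMM1} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Representations of quantum toroidal $\gl_n$}, J. Algebra \textbf{380} (2013).

\bibitem[FJMM2]{FJMM2} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Branching rules for quantum toroidal $\gl_n$}, Adv. Math. \textbf{300} (2016).

\bibitem[FJMM3]{FJMM3} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Finite type modules and Bethe ansatz for quantum toroidal $\gl_1$}, Commun. Math. Phys. \textbf{356} (2017), arXiv:1603.02765.

\bibitem[FJMM4]{FJMM4} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Finite type modules and Bethe ansatz equations}, Ann. Henri Poincar\'e \textbf{18} (2017), arXiv:1609.05724.

\bibitem[GTW]{GTW} S. Gautam, V. Toledano Laredo and C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, Progr. Math. \textbf{340}, Birkh\"auser, 2021.

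\bibitem[H]{H} D. Hernandez, \emph{Stable maps, $Q$-operators and category $\mathcal O$}, Represent. Theory \textbf{26} (2022).

\bibitem[JM]{JM} M. Jimbo and E. Mukhin, \emph{Combinatorial bases in quantum toroidal $\gl_2$ modules}, arXiv:2403.16705.

\bibitem[L]{L} D. Laurie, \emph{Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras}, preprint, 2025.

\bibitem[M]{M} K. Miki, \emph{Quantum toroidal algebra $U_q(sl_{2,\mathrm{tor}})$ and $R$ matrices}, J. Math. Phys. \textbf{42} (2001).

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[TV]{TV} V. Tarasov and A. Varchenko, \emph{Asymptotic solutions to the quantized Knizhnik--Zamolodchikov equation and Bethe vectors}, Amer. Math. Soc. Transl. Ser. 2 \textbf{174} (1996).

\end{thebibliography}
\end{document}
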